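# Cutoff for boundary-driven inclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast two models of transport reach their non-equilibrium steady state on a box of side $L$, in dimension one or two. The first is the symmetric inclusion process with particle reservoirs at different densities. The second is the Brownian energy process with heat baths at different temperatures. For every diffusivity $\alpha>0$ we prove total variation cutoff at time $L^2\log L/(2\alpha\pi^2)$ and identify the limit profile, which is Gaussian and depends on the long-range correlations of the steady state. The result covers all bounded initial configurations of particles, and initial energies in local equilibrium. The proof uses duality to show that the totals on a coarse partition carry all the information about the distance to stationarity. It needs neither monotonicity, nor negative dependence, nor a formula for the steady state.

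## 1. Introduction

### 1.1 Boundary-driven systems

A boundary-driven system is a Markov process in which a conserved quantity moves on a lattice and is exchanged at the boundary with *reservoirs* of prescribed densities. When the densities differ, the process is not reversible. Its stationary law, the *steady state*, then typically has correlations at macroscopic distances (Spohn, 1983). A sequence of such processes has *cutoff* if its total variation distance to the steady state falls from one to zero in a negligible fraction of the mixing time. The shape of this fall is the *limit profile*.

Work on this question has concentrated on the symmetric exclusion process. For the closed system see Lacoin (2016), Chen (2026) and Hermon, Kozma and Salez (2026). With equal reservoirs, Gonçalves, Jara, Marinho and Menezes (2021) found the profile on a segment, and Salez (2023) characterised cutoff on all networks. With unequal reservoirs, cutoff on a segment was conjectured by Gantert, Nestoridi and Schmid (2023) and proved, without the profile, by Tran (2023). Schulman and Sinclair (2026) study mixing on general graphs.

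The symmetric inclusion process and the Brownian energy process are the counterparts of exclusion with attraction and unbounded occupation. They were introduced as solvable models of heat conduction (Giardinà, Kurchan and Redig, 2007; Giardinà et al., 2009). The methods used for exclusion do not carry over, because the dynamics is not monotone, the correlations are positive and the rates grow quadratically. Kim and Sau (2024a,b) bounded the spectral gap of the closed system and identified it with equal reservoirs. Dello Schiavo, Portinale and Sau (2024) obtained the stationary fluctuations. These results leave the mixing time open.

We solve this problem in dimensions one and two. Let $\mu_t$ be the law of the inclusion process at time $t$, let $\mu_\infty$ be the steady state, and let $m_t$ be the difference of their means. Theorem 3.6 states that, whenever $t/L^2\to\infty$,
$$
\|\mu_t-\mu_\infty\|_{TV}=\operatorname{erf}\Big(\sqrt{\langle m_t,\Sigma^{-1}m_t\rangle/8}\Big)+o(1),
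$$
for an explicit non-local matrix $\Sigma$. Corollary 3.7 deduces cutoff and its profile, and Theorem 4.2 treats the energy process.

The argument has three ingredients. The first is duality with finitely many absorbed particles, recalled in Section 2. The second is the relative entropy method of Yau (1991) and Jara and Menezes (2018), applied to cutoff by Gonçalves et al. (2021). We replace their logarithmic Sobolev inequality with one that is faster than diffusive, at the price of a small additive error. The third is projection onto a partition, shown in Figure 1. Conjugacy between gamma and Poisson laws then transfers the result from particles to energies.

$$
\begin{array}{ccc}
\mu_t & \longleftrightarrow & \mu_\infty\\
\downarrow & \text{projection (Proposition 3.4)} & \downarrow\\
\text{box totals} & \longleftrightarrow & \text{box totals}\\
\downarrow & \text{propagation (Proposition 3.5)} & \downarrow\\
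\mathcal N(\mathsf Pm_t,\mathsf C) & \longleftrightarrow & \mathcal N(0,\mathsf C)
\end{array}
$$

*Figure 1. The three horizontal total variation distances differ by $o(1)$.*

### 1.2 Notations

Let $d\in\{1,2\}$, $n=L^d$ and $\Lambda=\{1,\dots,L-1\}^d$. Let $\mathcal E$ be the set of lattice edges with an endpoint in $\Lambda$, and $\partial\Lambda$ the set of their endpoints outside $\Lambda$. We write $x\sim y$ if $\{x,y\}\in\mathcal E$.

Vectors $\phi\in\mathbb R^\Lambda$ are extended by zero. We write $|\phi|$ for the Euclidean norm, $\phi(B)=\sum_{x\in B}\phi_x$, and $\nabla\phi=(\nabla_e\phi)_{e\in\mathcal E}$ for the increments along edges. Fix $\alpha>0$ and let $S_t=e^{\alpha t\Delta}$, where $\Delta$ is the Dirichlet Laplacian. The smallest eigenvalue of $-\alpha\Delta$ is
$$\lambda=2d\alpha(1-\cos(\pi/L)).$$
The standard estimates on $S_t$ that we use are collected in Lemma A.1.

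The reservoirs have densities $(\rho_z)_{z\in\partial\Lambda}$, and $\rho$ also denotes their discrete harmonic extension. We assume that, for a fixed $A$,
$$
A^{-1}\le\rho_x\le A,\qquad |\rho_x-\rho_y|\le A/L\quad(x\sim y).\tag{1.1}
$$
For $d=1$ this allows any two positive densities. For $d=2$ it allows, for example, any positive affine function of $z/L$.

Constants $c,C$ do not depend on $L$, which is always large. We write $a\lesssim b$ for $a\le L^{o(1)}b$, and we fix $\delta=1/300$.

## 2. Reservoirs and duality

Let $\eta\in\mathbb Z_+^\Lambda$ and let $e_x$ be the unit vector at $x\in\Lambda$. For $z\in\partial\Lambda$ set $\eta_z=\rho_z$ and $e_z=0$. Write $\beta_x=\alpha+\eta_x$ and $\bar\eta=\eta-\rho$. The inclusion process has generator
$$
\mathcal Lf(\eta)=\sum_{(x,y):\,x\sim y}\eta_x\beta_y\,[f(\eta-e_x+e_y)-f(\eta)].\tag{2.1}
$$
Its total mass is dominated by a linear birth process with immigration, so it does not explode. Since $\mathcal L\bar\eta=\alpha\Delta\bar\eta$, the mean $m_t=\mathbb E\bar\eta_t$ equals $S_tm_0$.

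The dual process $\xi_t$ has finitely many particles. Inside $\Lambda$ they move by the same rule, and each of them is absorbed at each adjacent boundary site at rate $\alpha$. With $k^{[j]}$ and $(\alpha)_j$ denoting falling and rising factorials,
$$
\mathbb E_\eta D(\xi,\eta_t)=\mathbb E_\xi D(\xi_t,\eta),\qquad
D(\xi,\eta)=\prod_{x\in\Lambda}\frac{\eta_x^{[\xi_x]}}{(\alpha)_{\xi_x}}\prod_{z\in\partial\Lambda}\Big(\frac{\rho_z}{\alpha}\Big)^{\xi_z}.\tag{2.2}
$$
See Carinci et al. (2013), and Floreani, Redig and Sau (2022) for general graphs.

Call a law *admissible* if, for fixed constants $A_q$ and all $q\ge2$, $x$ and $\phi$,
$$
\|\eta_x\|_q\le A_q,\qquad \|\langle\eta-\mathbb E\eta,\phi\rangle\|_q\le A_q|\phi|.
$$
Product laws with bounded moments are admissible. In particular, so are deterministic configurations with bounded entries.

**Lemma 2.1.** *If $\mu_0$ is admissible, then so is $\mu_t$, with constants independent of $t$. There is a unique stationary law $\mu_\infty$. It is admissible and has mean $\rho$.*

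*Proof.* Taking $\xi=qe_x$ in (2.2) and using Hölder's inequality bounds the moments of $\eta_x(t)$. The process $r\mapsto\langle\bar\eta_r,S_{t-r}\phi\rangle$ is a martingale with jumps at most $2|\phi|$. Its predictable quadratic variation is
$$
\int_0^t\sum_e\Gamma_e(\eta_r)(\nabla_eS_{t-r}\phi)^2\,dr,\qquad
\Gamma_{\{x,y\}}(\eta)=\alpha(\eta_x+\eta_y)+2\eta_x\eta_y .\tag{2.3}
$$
By Lemma A.1, every $L^q$ norm of (2.3) is at most $C_q|\phi|^2$. Rosenthal's inequality for martingales now gives the second condition. Irreducibility and bounded moments imply positive recurrence, so $\mu_t\to\mu_\infty$, and Fatou's lemma concludes. ∎

Put $\chi_x=\rho_x(1+\rho_x/\alpha)$ and $\vartheta_x=\sum_{y\sim x}(\rho_y-\rho_x)^2$. The matrix in our main result is
$$
\Sigma=\operatorname{diag}(\chi)+K,\qquad K=\int_0^\infty S_s\operatorname{diag}(\vartheta)S_s\,ds.\tag{2.4}
$$
By (1.1), $cI\le\Sigma\le CI$. For $d=1$ and $x\le y$,
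$$K(x,y)=\frac{(\rho_L-\rho_0)^2\,x(L-y)}{\alpha L^3}.$$

Let $\bar\Gamma_{\{x,y\}}=\alpha(\chi_x+\chi_y)$, which equals $\Gamma_{\{x,y\}}(\rho)+O(L^{-2})$. Since $\alpha\sum_{y\sim x}(\chi_y-\chi_x)=\vartheta_x$, summation by parts gives
$$
-2\alpha\langle\chi\phi,\Delta\phi\rangle=\sum_e\bar\Gamma_e(\nabla_e\phi)^2-\sum_x\vartheta_x\phi_x^2 .
$$
Integrating along $S_s\phi$ yields
$$
\langle\phi,\Sigma\phi\rangle=\int_0^\infty\sum_e\bar\Gamma_e(\nabla_eS_s\phi)^2\,ds.\tag{2.5}
$$

## 3. Mixing of inclusion processes

### 3.1 The static model: negative binomial fields

Let $p_x=\rho_x/(\alpha+\rho_x)$. Local equilibrium is the product law with means $\rho_x$ given by
$$
\nu(\eta)=\prod_{x\in\Lambda}(1-p_x)^\alpha\frac{(\alpha)_{\eta_x}}{\eta_x!}\,p_x^{\eta_x}.
$$
We use two of its properties.

- *Insertion.* For every $x\in\Lambda\cup\partial\Lambda$ and every function $F$,
$$\nu[\eta_xF]=\nu[p_x\beta_x\,F(\cdot+e_x)].\tag{3.1}$$
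- *Projection.* Given the totals on the cells of a partition, the configurations in different cells are independent. Given $\eta(B)=b$, the randomly labelled positions of the particles in $B$ have law proportional to $\prod_{x\in B}(\alpha)_{\eta_x}p_x^{\eta_x}$ on $B^b$.

Let $\mathcal F_B$ be generated by $\eta(B)$ and the configuration outside $B$. Define
$$
\mathcal D(g)=\sum_{\{x,y\}\in\mathcal E}\nu\big[\beta_x\beta_y\,(g(\cdot+e_x)-g(\cdot+e_y))^2\big],
$$
and let $\mathcal D_B$ be the same sum over the edges inside $B$.

The next proof combines the squaring of a sum of projections (Fannes, Nachtergaele and Werner, 1992; Caputo, 2008) with the one-particle reading of the Dirichlet form (Hermon and Salez, 2019; Kim and Sau, 2024a).

**Lemma 3.1.** *If $B$ is a box with sides at most $\ell\le L^{1-3\delta}$, then*
$$
\nu\big[\operatorname{Var}_\nu(g\mid\mathcal F_B);\ \eta(B)\le2L^\delta|B|\big]\le CL^{2\delta}\ell^2\log L\;\mathcal D_B(g).
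$$

*Proof.* Fix the configuration outside $B$ and the total $b$, with $1\le b\le2L^\delta|B|$, and label the particles. Put $a=\alpha|B|$ and $r=\max_Bp/\min_Bp$. By (1.1), $(r-1)b\le a/2$.

Condition on all particles but two, and let $\gamma_x$ be $\alpha$ plus the number of conditioned particles at $x$. The remaining pair has law proportional to $p_xp_y\gamma_x(\gamma_y+1_{x=y})$. This matrix is the sum of a nonnegative matrix of rank one and $\operatorname{diag}(p_x^2\gamma_x)$. Its row sums are $p_x\gamma_x(p_x+\sum_yp_y\gamma_y)$. By eigenvalue interlacing, the maximal correlation of the pair is at most
$$
\max_x\frac{p_x}{p_x+\sum_yp_y\gamma_y}\le\frac r{a+b-1}=:\kappa .
$$
Let $Q_i$ be the identity minus the conditional expectation given all particles except the $i$th. The last bound gives $(Q_i+Q_j)^2\ge(1-\kappa)(Q_i+Q_j)$. Summing over pairs, $Q=\sum_iQ_i$ satisfies
$$
Q^2\ge(1-(b-1)\kappa)\,Q\ge\frac a{2(a+b)}\,Q .
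$$
The kernel of $Q$ consists of the constants. Hence the variance of $g$ is at most
$$
\frac{2(a+b)}a\,b\;\mathbb E\max_{x,y\in B}\big(g(\xi+e_x)-g(\xi+e_y)\big)^2,
$$
where $\xi$ is the configuration of the first $b-1$ particles.

By (3.1), the probability of $\xi$ is at most $(a+b)\nu_B(\xi)/[b\,\nu(\eta(B)=b)]$, where $\nu_B$ is the marginal of $\nu$ on $B$. Moreover $(a+b)^2/a\le CL^{2\delta}|B|$. Apply Lemma A.1(iii), use $\beta_x\beta_y\ge\alpha^2$, and average over $b$ and the configuration outside $B$. ∎

Call a sequence of admissible laws $\mu$ *balanced* if $|\mu(\bar\eta)|\lesssim1$. Under such laws, for every fixed $q$,
$$
\|\langle\bar\eta,\phi\rangle\|_q\lesssim|\phi|.\tag{3.2}
$$
We write $H(\mu|\nu)$ for relative entropy. The next result uses the chain rule in the manner of Lu and Yau (1993).

**Proposition 3.2.** *If $\mu=f\nu$ is balanced, then*
$$H(\mu|\nu)\lesssim L^{2-2\delta}\,\mathcal D(\sqrt f)+L^{8\delta}.$$

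*Proof.* Let $G$ be the event that $|\bar\eta(B)|\le L^\delta|B|^{1/2}$ for all boxes $B\subset\Lambda$. By (3.2), $\mu(G^c)$ decays faster than every power of $L$.

Let $j_B(\eta)$ be minus the logarithm of the $\nu$-probability that the total in $B$ takes the value $\eta(B)$. Each single-site probability is at least $e^{-C(1+\eta_x)}$, so $j_B\le C(|B|+\eta(B))$. Hence $\mu[j_B;G^c]$ also decays faster than every power. We claim that
$$
j_B\le CL^{2\delta}\quad\text{on }G.\tag{3.3}
$$
For $|B|\le C_1L^{2\delta}$ this follows from the bound just given. For larger boxes, use that $\nu$ is compound Poisson. The total is then the sum of a Poisson variable with mean $\alpha p(B)\asymp|B|$ and an independent remainder with variance at most $C|B|$. With probability at least $1/2$ the remainder is within $C|B|^{1/2}$ of its mean. The Poisson variable must then take a prescribed value within $2L^\delta|B|^{1/2}$ of its own mean. For $C_1$ large, Stirling's formula bounds that probability below by $c|B|^{-1/2}e^{-CL^{2\delta}}$. This proves (3.3).

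Let $\ell=L^{1-3\delta}$ and partition $\Lambda$ into at most $CL^{6\delta}$ boxes with sides at most $\ell$. Split each box repeatedly along its longest side, as evenly as possible, down to single sites. Each edge lies in $O(\log L)$ of the resulting cells.

Reveal first the totals of the initial boxes. Then, taking parents before children, reveal $\eta(B')$ for each split $B=B'\cup B''$. The first stage contributes at most $\sum_B\mu(j_B)\le CL^{8\delta}$ to the chain rule for $H(\mu|\nu)$.

Everything revealed before the split of $B$ is $\mathcal F_B$-measurable. Under $\nu$, the law of $\eta(B')$ given $\mathcal F_B$ depends only on $\eta(B)$. By convexity, this split therefore contributes at most
$$
\nu\big[\operatorname{Ent}_\nu(\bar f\mid\mathcal F_B)\big],\qquad \bar f=\nu\big(f\mid\mathcal F_B,\eta(B')\big).
$$
Minus the logarithm of the conditional probability of the split is at most $j_{B'}+j_{B''}$. Apply the first inequality of Lemma A.2 with $\Theta=2CL^{2\delta}$ when $\eta(B)\le2L^\delta|B|$, and the second otherwise. Jensen's inequality gives
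$$\operatorname{Var}_\nu(\bar f^{1/2}\mid\mathcal F_B)\le\operatorname{Var}_\nu(\sqrt f\mid\mathcal F_B).$$
By Lemma 3.1 and (3.3), the contribution is thus at most
$$
CL^{4\delta}\ell^2\log L\;\mathcal D_B(\sqrt f)+\mu[j_{B'}+j_{B''};G^c].
$$
Summing over the cells proves the result. ∎

### 3.2 The dynamics: entropy and pair correlations

In this section and the next we fix admissible initial laws and times $t=t_L$ such that
$$
t/L^2\to\infty,\qquad \sup_L|m_t|<\infty.\tag{3.4}
$$
The stationary process is a special case.

Put $T=L\sqrt t$, so that $L^2\ll T\ll t$. The function $r\mapsto|m_r|$ is decreasing and log-convex, and $|m_0|\le C\sqrt n$. Hence $|m_r|\lesssim1$ uniformly in $r\ge t-4T$. It follows that, for $r\ge t-3T$, the law $\mu_r=f_r\nu$ is balanced and
$$
|\nabla m_r|\lesssim L^{-1},\qquad|\Delta m_r|\lesssim L^{-2}.\tag{3.5}
$$

**Proposition 3.3.** *For $r\ge t-2T$ we have $H(\mu_r|\nu)\le L^{9\delta}$. Each of the intervals $[t-L^{2-\delta},t]$ and $[t,t+L^{2-\delta}]$ contains a time $\tau$ with*
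$$
\mathcal D(\sqrt{f_\tau})\le CL^{10\delta-2}.\tag{3.6}
$$

*Proof.* Use (3.1) and the inequality $a\log(b/a)\le b-a-(\sqrt a-\sqrt b)^2$. This gives
$$
\frac d{dr}H(\mu_r|\nu)\le-c\,\mathcal D(\sqrt{f_r})+\sum_{\{x,y\}\in\mathcal E}(p_x-p_y)\,\mu_r\Big[\frac{\beta_x\eta_y}{p_y}-\frac{\beta_y\eta_x}{p_x}\Big].
$$
Set $\omega=\bar\eta/\chi$. The summand is the expectation of
$$\alpha(\rho_x-\rho_y)(\omega_y-\omega_x)+(\rho_x-\rho_y)^2\omega_x\omega_y.$$
The linear terms sum to zero, because $\rho$ is harmonic and $\omega$ vanishes on $\partial\Lambda$. Therefore
$$
\frac d{dr}H(\mu_r|\nu)\le-c\,\mathcal D(\sqrt{f_r})+CL^{-2}\sum_{x\sim y}|\mu_r(\bar\eta_x\bar\eta_y)|.\tag{3.7}
$$
This inequality is meant in integrated form. To justify it, restrict the chain to $\eta(\Lambda)\le N$ and let $N\to\infty$. The extra terms are polynomials supported on $\{\eta(\Lambda)=N\}$, and the running maximum of the mass has all moments. The entropies converge because $|\log\nu(\eta)|\le C(n+\eta(\Lambda))$, and $\mathcal D$ is lower semicontinuous.

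We control the last sum in (3.7) with two dual particles. Let $u=\rho+m_r$ and
$$
\varphi_r(x,y)=\alpha^2\mu_r[D(e_x+e_y,\cdot)]-\rho_xu_y-u_x\rho_y+\rho_x\rho_y .
$$
In this formula only, $e_x+e_y$ denotes dual particles at $x$ and $y$, which may lie on the boundary. The function $\varphi_r$ vanishes when $x$ or $y$ is in $\partial\Lambda$. As a matrix on $\Lambda$ it differs from $\mu_r(\bar\eta\otimes\bar\eta)$ by a bounded diagonal matrix.

The two-particle dual generator $\mathcal L_2$ is that of two independent absorbed walks plus
$$
F\mapsto F(x,x)+F(y,y)-2F(x,y)\qquad\text{for adjacent }x,y\in\Lambda.
$$
By (2.2), $\partial_r\varphi=\mathcal L_2\varphi+s$. The source $s$ vanishes except on such pairs, where it equals $(\nabla_e\rho)^2+2\nabla_e\rho\,\nabla_em_r$ with $e=\{x,y\}$. By (3.5), $|s|\le C\sqrt n\,L^{-2}$ for $r\ge t-3T$.

The operator $\mathcal L_2$ is symmetric for the weights $\alpha+1_{x=y}$, and we write $\|\cdot\|_w$ for the weighted norm. Its Dirichlet form is at least $c\,\mathcal Q(\varphi)$, where
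$$\mathcal Q(\varphi)=\sum_y|\nabla\varphi(\cdot,y)|^2.$$
Lemma A.1(iii) gives
$$
\sum_{x\sim y}\varphi(x,y)^2\le Cn^{-1}L^2\log L\;\mathcal Q(\varphi).
$$
So $\langle\varphi,s\rangle_w$ and the last term of (3.7) are both at most $CL^{-1}(\mathcal Q\log L)^{1/2}$. Hence $\mathcal H=H(\mu_r|\nu)+\|\varphi_r\|_w^2$ satisfies
$$
\frac d{dr}\mathcal H\le-c\,(\mathcal D+\mathcal Q)+CL^{-2}\log L,\qquad r\ge t-3T.\tag{3.8}
$$

By (3.2), the operator norm of $\varphi_r$ is $\lesssim1$. Split its first variable according to whether the eigenvalue of $-\Delta$ is below $L^{6\delta-2}$. There are $O(L^{6\delta})$ such eigenvalues, so
$$\|\varphi_r\|_w^2\lesssim L^{6\delta}+L^{2-6\delta}\mathcal Q.$$
Together with Proposition 3.2 and (3.8), this yields
$$
\frac d{dr}\mathcal H\le-L^{\delta-2}\big(\mathcal H-\tfrac12L^{9\delta}\big).
$$
Since $\mathcal H\le Cn^2$ at all times, we obtain $\mathcal H\le L^{9\delta}$ for $r\ge t-2T$. Integrating (3.8) over either interval now gives (3.6). ∎

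Applied to the stationary process, the proposition shows that the density of $\mu_\infty$ also satisfies (3.6).

### 3.3 Projection and propagation of box totals

Partition $\Lambda$ into boxes with sides between $\frac12L^{1-11\delta}$ and $L^{1-11\delta}$. Their number $k$ and their volumes satisfy
$$
k\le CL^{22\delta},\qquad |B|^{-1/2}\le CL^{6\delta-1/2}.
$$
Let $\mathsf P$ be the $k\times|\Lambda|$ matrix with orthonormal rows $\phi_B=|B|^{-1/2}1_B$. Put $\varepsilon=L^{-23\delta}$. For a law $\mu$, let $\widehat\mu$ be the law of $\mathsf P\bar\eta+\varepsilon N$, where $N$ is an independent standard Gaussian vector. Let $\tau$ be one of the times given by Proposition 3.3.

**Proposition 3.4.** *We have*
$$\|\mu_\tau-\mu_\infty\|_{TV}=\|\widehat\mu_\tau-\widehat\mu_\infty\|_{TV}+o(1).$$

*Proof.* One inequality holds because Markov kernels contract total variation. For the other, we recover both laws from their images, up to $o(1)$, by one and the same kernel. Let $\mu=g^2\nu$ be either law, with $g\ge0$, and let $Y=(\eta(B))_B$.

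*From $Y$ to $\eta$.* Let $G'$ be the event that $\eta(B)\le2L^\delta|B|$ for every box of the partition. Then $\mu(G')\to1$. The Efron–Stein inequality given $Y$, Lemma 3.1 and (3.6) yield
$$
\nu[\operatorname{Var}_\nu(g\mid Y);G']\lesssim L^{2\delta}\,L^{2-22\delta}\,L^{10\delta-2}=L^{-10\delta}.
$$
By Cauchy–Schwarz,
$$
\nu\big|g^2-\nu(g^2\mid Y)\big|\le4\,\nu[\operatorname{Var}_\nu(g\mid Y);G']^{1/2}+2\mu(G'^c)\to0 .
$$
Thus drawing $\eta$ from $\nu(\cdot\mid Y)$ recovers $\mu$ up to $o(1)$.

*From the noisy totals to $Y$.* Fix a box $B$ and a function $h$ of $Y$ with $|h|\le1$. Let $h^+$ be its value when $\eta(B)$ is increased by one. By (3.1),
$$
\mu[\eta(B)h]-\mu\Big[h^+\sum_{x\in B}p_x\beta_x\Big]=\nu\Big[h^+\sum_{x\in B}p_x\beta_x\big(g^2(\cdot+e_x)-g^2\big)\Big].\tag{3.9}
$$
By (3.2), both $\eta(B)$ and $\sum_{x\in B}p_x\beta_x$ are within $L^{o(1)}|B|^{1/2}$ of $\rho(B)$ in $L^1(\mu)$.

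The function $x\mapsto g(\eta+e_x)-g(\eta)$ vanishes on $\partial\Lambda$. By Lemma A.1(iii) and (3.6), its maximum modulus $U$ satisfies
$$
\nu(U^2)\le Cn^{-1}L^2\log L\;\mathcal D(g)\le|B|^{-1}.
$$
The functions $p_x\beta_xg$ and $p_x\beta_xg(\cdot+e_x)$ are bounded in $L^2(\nu)$, by (3.1) and admissibility. Hence the right side of (3.9) is $O(|B|^{1/2})$. Dividing by $\rho(B)$ gives
$$
|\mu(h)-\mu(h^+)|\lesssim|B|^{-1/2}.
$$
The vector with entries $\eta(B)+\lfloor\varepsilon|B|^{1/2}N_B\rfloor$ is a function of $\mathsf P\bar\eta+\varepsilon N$. By the last bound, its law is within
$$L^{o(1)}\sum_B\big(\varepsilon+|B|^{-1/2}\big)=o(1)$$
of the law of $Y$. ∎

Let $\Sigma_s$ be defined by the integral (2.5) restricted to $[0,s]$. Then $\Sigma-\Sigma_T=S_T\Sigma S_T$ tends to zero in operator norm. Put $\mathsf C=\varepsilon^2I+\mathsf P\Sigma_T\mathsf P^\top$, so that $\mathsf C\ge cI$.

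**Proposition 3.5.** *In total variation, $\widehat\mu_\tau$ is within $o(1)$ of $\mathcal N(\mathsf Pm_\tau,\mathsf C)$, and $\widehat\mu_\infty$ is within $o(1)$ of $\mathcal N(0,\mathsf C)$.*

*Proof.* The second statement is the stationary case of the first.

We begin with a law of large numbers for (2.3). For $r\ge t-2T$ and deterministic weights $w$,
$$
\mathbb E\Big|\sum_ew_e\big(\Gamma_e(\eta_r)-\bar\Gamma_e\big)\Big|\le L^{6\delta}|w|+CL^{-2}\sum_e|w_e|.\tag{3.10}
$$
Indeed, $\nu(\Gamma_e)=\bar\Gamma_e+O(L^{-2})$. Truncating $\Gamma_e$ at $L^\delta$ costs $O(L^{-2})$ per edge under both $\mu_r$ and $\nu$. The edges split into $2d$ matchings, and on each matching the truncated variables are independent under $\nu$. Hoeffding's lemma and the entropy inequality bound the mean modulus of the centred sum by $CL^\delta|w|(1+H(\mu_r|\nu))^{1/2}$. Proposition 3.3 then gives (3.10).

For $r\in[\tau-T,\tau]$, the process $Z_r=\mathsf PS_{\tau-r}\bar\eta_r$ is a martingale. Its jumps across the edge $e$ are $\pm a_e(\tau-r)$, where $a_e^B(s)=\nabla_eS_s\phi_B$. Given a measurable $h$ with $|h|\le1$, put
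$$
F(r,z)=\mathbb E\,h\Big(z+\mathcal N\big(0,\varepsilon^2I+\mathsf P\Sigma_{\tau-r}\mathsf P^\top\big)\Big).
$$
Its $j$th derivative in $z$ has norm at most $C_j\varepsilon^{-j}$, and
$$\partial_rF=-\tfrac12\sum_e\bar\Gamma_e\,F''(a_e,a_e).$$
By Dynkin's formula and Taylor expansion, $|\mathbb EF(\tau,Z_\tau)-\mathbb EF(\tau-T,Z_{\tau-T})|$ is at most
$$
C\int_0^T\Big(\varepsilon^{-2}\sum_{B,B'}\mathbb E\Big|\sum_e\big(\Gamma_e(\eta_{\tau-s})-\bar\Gamma_e\big)a_e^Ba_e^{B'}\Big|+\varepsilon^{-3}\sum_e|a_e|^3\Big)ds.\tag{3.11}
$$
Lemma A.1(i) gives
$$
\max_e|a_e^B|\le\frac{CL^{6\delta-1/2}}{\sqrt{1+s}},\qquad
|a^B|\le\frac{Ce^{-\lambda s/2}}{\sqrt{1+s}},\qquad
\int_0^\infty|a^B|^2ds=\frac1{2\alpha}.
$$
With (3.10), the bound (3.11) is therefore at most
$$
C\varepsilon^{-2}k^2\big(L^{12\delta-1/2}\log L+L^{-2}\big)+C\varepsilon^{-3}k^{3/2}L^{6\delta-1/2}\le CL^{108\delta-1/2}\to0 ,
$$
uniformly in $h$. So $\widehat\mu_\tau$ is within $o(1)$ of the law of $Z_{\tau-T}$ plus an independent $\mathcal N(0,\mathsf C)$ vector.

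Finally, $Z_{\tau-T}$ has mean $\mathsf Pm_\tau$, and admissibility gives
$$\mathbb E|Z_{\tau-T}-\mathsf Pm_\tau|^2\le C\operatorname{tr}S_{2T}\to0.$$
Since $\mathsf C\ge cI$, replacing $Z_{\tau-T}$ by its mean costs $o(1)$ in total variation. ∎

### 3.4 Cutoff for inclusion processes

Recall that $\|\mathcal N(\sigma,1)-\mathcal N(0,1)\|_{TV}=\operatorname{erf}(\sigma/\sqrt8)$.

**Theorem 3.6.** *Let $d\in\{1,2\}$ and $\alpha>0$, and assume (1.1). If $t=t_L$ satisfies $t/L^2\to\infty$, then*
$$
\|\mu_t-\mu_\infty\|_{TV}-\operatorname{erf}(\sigma_t/\sqrt8)\longrightarrow0,\qquad
\sigma_t^2=\langle S_tm_0,\Sigma^{-1}S_tm_0\rangle,
$$
*uniformly over admissible initial laws with given constants $A_q$.*

*Proof.* By passing to subsequences, it suffices to treat two cases.

If $|m_t|\to\infty$, then $\sigma_t\to\infty$. The statistic $\langle\bar\eta,m_t\rangle/|m_t|$ has bounded variance under both laws, and its means differ by $|m_t|$. Chebyshev's inequality shows that the distance tends to one.

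Otherwise (3.4) holds. Let $\tau$ be either time of Proposition 3.3 and write $m=m_\tau$. By (3.5), $|m-m_t|\to0$. Propositions 3.4 and 3.5 give
$$
\|\mu_\tau-\mu_\infty\|_{TV}=\operatorname{erf}(\tilde\sigma/\sqrt8)+o(1),\qquad
\tilde\sigma^2=\langle\mathsf Pm,(\mathsf P\Sigma\mathsf P^\top)^{-1}\mathsf Pm\rangle .
$$
Let $w=\Sigma^{-1}m$, and let $\phi$ range over the vectors that are constant on each box. Then
$$
\tilde\sigma^2=\max_\phi\{2\langle m,\phi\rangle-\langle\phi,\Sigma\phi\rangle\}=\sigma_\tau^2-\min_\phi\langle\phi-w,\Sigma(\phi-w)\rangle .
$$
Now $w=(m-Kw)/\chi$ and $|w|\le C$. By (2.4) and Lemma A.1(i),
$$
|\nabla Kw|\le CL^{-2}\int_0^\infty s^{-1/2}e^{-\lambda s}ds\le CL^{-1}.
$$
With (1.1) and (3.5), this gives $|\nabla w|\lesssim L^{-1}$. By Lemma A.1(iii), $w$ is within $L^{-11\delta+o(1)}$ of a vector constant on each box. Hence $\tilde\sigma=\sigma_t+o(1)$.

The distance to $\mu_\infty$ is non-increasing in time, and $t$ lies between the two values of $\tau$. This concludes the proof. ∎

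Let $\psi>0$ be the unit eigenvector of $-\alpha\Delta$ with eigenvalue $\lambda$. For a fixed integer $M\ge0$, let $d_M(t)$ be the largest distance to $\mu_\infty$ at time $t$ over initial configurations with at most $M$ particles per site.

**Corollary 3.7.** *For every $s\in\mathbb R$,*
$$
d_M\Big(\frac{\log n}{2\lambda}+\frac s\lambda\Big)=\operatorname{erf}\big(a_Le^{-s}/\sqrt8\big)+o(1),
$$
*where*
$$
a_L=n^{-1/2}\max\{\langle\rho,\psi\rangle,\langle M-\rho,\psi\rangle\}\,\langle\psi,\Sigma^{-1}\psi\rangle^{1/2}\in[c,C].
$$
*In particular, for every threshold in $(0,1)$, the mixing time is*
$$\frac{L^2\log L}{2\alpha\pi^2}+O(L^2).$$

*Proof.* All other eigenvalues are at least $2\lambda$. At the stated time we therefore have
$$m_t=e^{-s}n^{-1/2}\langle m_0,\psi\rangle\psi+o(1)$$
in norm. Since $\psi>0$, the quantity $|\langle m_0,\psi\rangle|$ is largest when all sites are empty or all hold $M$ particles. Apply Theorem 3.6. ∎

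## 4. Mixing of Brownian energy processes

### 4.1 The static model: gamma fields

A *gamma field* with mean $u$ is a vector $\zeta\in\mathbb R_+^\Lambda$ of independent gamma variables with shape $\alpha$ and means $u_x$. For $\kappa>0$, two kernels relate gamma fields to the laws of Section 3.1.

- *Sampling.* Given $\zeta$, draw independent Poisson variables $\eta_x$ with means $\kappa\zeta_x$. A gamma field with mean $u$ becomes a negative binomial field with mean $\kappa u$.
- *Conjugacy.* Given $\eta$, draw independent gamma variables $\zeta_x$ with shape $\alpha+\eta_x$ and rate $\kappa$. A negative binomial field with mean $\kappa u-\alpha>0$ becomes a gamma field with mean $u$.

### 4.2 The dynamics: propagation of gamma mixtures

For $z\in\partial\Lambda$ set $\zeta_z=\rho_z$ and $\partial_z=0$. The Brownian energy process with heat baths has generator
$$
\mathcal B=\sum_{\{x,y\}\in\mathcal E}\big[\zeta_x\zeta_y(\partial_x-\partial_y)^2-\alpha(\zeta_x-\zeta_y)(\partial_x-\partial_y)\big].
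$$
It satisfies (2.2) with $\zeta_x^{j}$ in place of $\eta_x^{[j]}$ (Carinci et al., 2013). Let $\gamma_t$ be its law when started from a gamma field with mean $u\in[A^{-1},A]^\Lambda$. By duality, the moments of order $j$ are at most $C^jj!$ and converge as $t\to\infty$. They determine $\gamma_t$ and the unique steady state $\gamma_\infty$.

Part (i) below is the Poisson intertwining of Giardinà, Redig and van Tol (2024). Part (ii) says that conjugate gamma laws evolve into mixtures of laws of the same kind. For Cox–Ingersoll–Ross processes, which are the boundary terms of $\mathcal B$, such mixtures appear in Papaspiliopoulos, Ruggiero and Spanò (2014); see also Miclo and Patie (2019).

**Proposition 4.1.** *Let $\kappa\ge2\alpha A$ and $t\in[0,\infty]$.*

*(i) The sampling kernel maps $\gamma_t$ to the law at time $t$ of the inclusion process with reservoirs $\kappa\rho$, started from the negative binomial field with mean $\kappa u$.*

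*(ii) The law $\gamma_t$ is the image under the conjugacy kernel of the law at time $t$ of the inclusion process with reservoirs $\kappa\rho-\alpha$, started from the negative binomial field with mean $\kappa u-\alpha$.*

*Proof.* The factorial moments of a Poisson variable are the powers of its mean. Comparing the two duality relations gives (i).

For (ii), let $s\in\mathbb R_+^\Lambda$ and $w_x=\kappa/(\kappa+s_x)$. The conjugacy kernel sends $e^{-\langle s,\zeta\rangle}$ to $W(\eta)=\prod_xw_x^{\beta_x}$, and it sends $\zeta_xe^{-\langle s,\zeta\rangle}$ to $\beta_xw_xW/\kappa$. The second rule also holds on the boundary, where $w_z=1$ and $\beta_z=\kappa\rho_z$.

Put $r=w_y/w_x$. The kernel sends the term $\{x,y\}$ of $\mathcal Be^{-\langle s,\zeta\rangle}$ to $W$ times
$$
\beta_x\beta_y(r+r^{-1}-2)+\alpha\beta_x(1-r^{-1})-\alpha\beta_y(r-1)=\eta_x\beta_y(r-1)+\eta_y\beta_x(r^{-1}-1).
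$$
This is the corresponding term of $\mathcal LW$. Differentiating at $s=0$ shows that the kernel intertwines the generators on polynomials. Both generators preserve the finite-dimensional spaces of polynomials of bounded degree, so the moments agree at all times. Letting $t\to\infty$ gives the stationary case. ∎

### 4.3 Cutoff for Brownian energy processes

**Theorem 4.2.** *Under the assumptions of Theorem 3.6, let $m_t=S_t(u-\rho)$ and $\Sigma^{\rm B}=\operatorname{diag}(\rho^2/\alpha)+K$. Then, uniformly in $u\in[A^{-1},A]^\Lambda$,*
$$
\|\gamma_t-\gamma_\infty\|_{TV}=\operatorname{erf}\Big(\sqrt{\langle m_t,(\Sigma^{\rm B})^{-1}m_t\rangle/8}\Big)+o(1).
$$
*If $|\langle u-\rho,\psi\rangle|\ge c\sqrt n$, there is cutoff at time $L^2\log L/(2\alpha\pi^2)$ with window $L^2$.*

*Proof.* By Proposition 4.1, the distance lies between the distances for the two inclusion processes. Both have mean deviation $\kappa m_t$. Their matrices (2.4) are
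$$
\kappa^2\big(\Sigma^{\rm B}\pm\kappa^{-1}\operatorname{diag}(\rho)\big).
$$
Apply Theorem 3.6 for fixed $\kappa$. The two values of $\sigma_t^2$ are within a factor $1+O(1/\kappa)$ of $\langle m_t,(\Sigma^{\rm B})^{-1}m_t\rangle$, uniformly in $L$. Let $L\to\infty$ and then $\kappa\to\infty$. The last claim follows as in Corollary 3.7. ∎

## 5. Interpretations and concluding remarks

Near the mixing time, the configuration inside each mesoscopic box is indistinguishable from local equilibrium given its total. The totals have Gaussian fluctuations, and the initial condition survives only as a shift of their mean. The process mixes when this shift falls to the size of the fluctuations. If the initial profile has no component along $\psi$, Theorem 3.6 still applies and the process mixes earlier.

The current does not change the leading order of the mixing time, but it does change the profile. Since $K\ge0$, the long-range correlations make a given shift harder to detect than under local equilibrium.

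Two cases are not covered. We treat the energy process only from gamma fields, and not from deterministic configurations. We also use $d\le2$ through Lemma A.1(iii). In higher dimensions the error term in (3.8) becomes $L^{d-4}$, which is too large for the projection step.

## Appendix

**Lemma A.1.** *Let $d\le2$.*

*(i) We have $\|S_s\|\le e^{-\lambda s}$, $|\Delta S_s\phi|\le C|\phi|/s$ and $\int_0^\infty|\nabla S_s\phi|^2ds=|\phi|^2/(2\alpha)$. Moreover,*
$$
|\nabla S_s\phi|\le\frac{Ce^{-\lambda s/2}}{\sqrt{1+s}}|\phi|,\qquad\|\nabla S_s\phi\|_\infty\le\frac C{\sqrt{1+s}}\|\phi\|_\infty .
$$

*(ii) At most $C(L/\ell)^d$ eigenvalues of $-\Delta$ lie below $\ell^{-2}$. Also $\operatorname{tr}S_s\to0$ when $s/L^2\to\infty$.*

*(iii) For a box $B\subset\Lambda$ with sides at most $\ell$,*
$$
|B|\max_{x,y\in B}(\phi_x-\phi_y)^2\le C\ell^2\log L\sum_{e\subset B}(\nabla_e\phi)^2 .
$$
*For $\phi$ vanishing on $\partial\Lambda$, we have $n\|\phi\|_\infty^2\le CL^2\log L\,|\nabla\phi|^2$.*

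*Proof.* The Dirichlet and Neumann Laplacians of a box are diagonalised by products of sines and of cosines, respectively. The eigenvalue with index $j\in\mathbb Z_+^d$ is at least $c|j|^2/\ell^2$, and the unit eigenvectors are bounded by $C|B|^{-1/2}$. This gives (ii) and the Euclidean bounds in (i). It gives (iii) by Cauchy–Schwarz, because $\sum_{0<|j|\le dL}|j|^{-2}\le C\log L$.

For the last bound in (i), extend $\phi$ to $\mathbb Z^d$ by odd reflections. By unimodality, the gradient of the random walk kernel has $\ell^1$ norm at most $C(1+s)^{-1/2}$. ∎

The next lemma is a truncated form of the comparison between entropy and variance in Diaconis and Saloff-Coste (1996).

**Lemma A.2.** *Let $q$ be a positive probability on a finite set and $\iota=-\log q$. For $g\ge0$ and $\Theta\ge1$,*
$$
\operatorname{Ent}_q(g^2)\le C\Theta\operatorname{Var}_q(g)+q[g^2\iota;\ \iota>\Theta],\qquad\operatorname{Ent}_q(g^2)\le q[g^2\iota].
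$$

*Proof.* Normalise $q(g^2)=1$. Then $\log g^2\le\iota$, which gives the second inequality.

The entropy is the mean of $g^2\log g^2-g^2+1$, which is at most $C(1+\log_+g^2)(g-1)^2$. Where $g\le1$ or $\iota\le\Theta$, it is thus at most $2C\Theta(g-1)^2$. Elsewhere it is at most $g^2\iota$. Finally,
$$q[(g-1)^2]=2(1-q(g))\le2\operatorname{Var}_q(g).$$
This proves the first inequality. ∎
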